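\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Non-integral exponents in degree growth]
{Non-integral exponents in the degree growth of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the polynomial factor in the growth of the $k$-th degrees of the
iterates of a dominant rational self-map of $\mathbb P^N$.
Silverman conjectured that its exponent is an integer when $k=1$.
We show that the corresponding statement is false for every
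$2\le k\le N-1$, and false for birational maps for every $2\le k\le N-2$.
A quadratic polynomial map of affine three-space has exponent $1/2$.
In general, every rational number in $[0,N-k)$ occurs as an exponent,
and so does a dense set of transcendental numbers in this interval.
Logarithmic factors occur as well.
The case $k=1$ is not decided here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $X$ be a smooth projective variety of dimension $N$ with an ample
divisor $H$. The complexity of a dominant rational self-map
$f:X\dashrightarrow X$ is measured by the degree sequences
$$\deg_k(f^n)=((f^n)^*H^k\cdot H^{N-k})\qquad(0\le k\le N).$$
Their exponential growth rates are the dynamical degrees $\lambda_k(f)$.
The next invariant is the exponent $\ell_k(f)$ of the polynomial factor
which is left after division by $\lambda_k(f)^n$
(Definition \ref{def_deg}).
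For a morphism, $\ell_k(f)+1$ is the size of a Jordan block of the action on
cohomology. For a rational map the pull-back is not compatible with iteration,
so there is no such description.
Silverman conjectured that $\ell_1(f)$ is nevertheless finite and an integer
(cf.~\cite[Conjecture 2]{Sil}).

Recently Hu proved that $\ell_k(f)$ is finite for all $f$ and all $k$
(cf.~\cite[Theorem 1.1]{Hu}). This leaves the problem of whether the numbers
$\ell_k(f)$ are integers. They are integers in every previously computed case
that we know of, even for the maps whose degree sequences satisfy no linear
recurrence or whose dynamical degrees are transcendental.
The known results are collected in Theorem \ref{thm_Hu} and
Remark \ref{rem_known}.

In this article, we solve this problem in the negative for every $k$ with
$2\le k\le N-1$. The simplest example is the quadratic polynomial map
$$f(t,x,y)=(t,\ x(t-x),\ xy),\qquad
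\deg_2(f^n)\asymp\sqrt n\,2^n.$$
A quadratic birational map in dimension four has the same growth
(Theorem \ref{thm_sqrt}).

The exponent need not even be algebraic. For instance, we have
$$f(t,x,y)=\Bigl(t^2,\ x(t-x)(2t-x),\ y^2+\frac1x\Bigr),\qquad
\deg_2(f^n)\asymp n^{\log2/\log3}\,6^n.$$
More generally, for all integers $m\ge0$ and $2\le a<b$, we construct a
birational map with $\ell_2(f)=m+\log a/\log b$. We also construct rational
maps with the factor $n^m\log n$ (Theorem \ref{thm_run}).
By taking products and inverses, we obtain examples on $\mathbb P^N$ for all
$2\le k\le N-1$, and birational examples for all $2\le k\le N-2$
(Theorem \ref{thm_main}). The exponents so obtained are dense in $[0,N-k]$
(Corollary \ref{cor_dense}).
Only the case $k=1$ is left, together with the case $k=N-1$ for birational
maps, which reduces to it by inversion. This is Silverman's original
conjecture, and we neither prove nor disprove it.

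The proofs use heights over the function field $\mathbb C(s)$.
We restrict all the variables except $x$ to a general line with parameter $s$,
and solve the equation $x\circ f^n=c$ for $x$.
Up to a bounded factor, $\deg_2(f^n)$ is the sum of the heights of the images
of the solutions under $f^n$ (Theorem \ref{thm_height}).
Our maps are chosen so that only the place $s=\infty$ contributes to these
heights, and at that place the solutions are labelled by all the words of
length $n$ in a finite alphabet (Proposition \ref{prop_code}).
So the normalized degree is the expectation of a function of a random word.
The factor $\sqrt n$ is the mean displacement of a martingale, and the
factor $n^{\log a/\log b}$ comes from the longest run of one letter.

\begin{notation}
\begin{itemize}
\item[]
\item Varieties are defined over $\mathbb C$. All the maps that we construct
have rational coefficients. A rational self-map of $\mathbb A^N$ is also
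regarded as a rational self-map of $\mathbb P^N$.
\item For sequences of positive numbers, $A_n\asymp B_n$ means that
$A_n=O(B_n)$ and $B_n=O(A_n)$ as $n\to\infty$.
\item For integers $a\ge1$ and $r\ge0$, we put
$[r]_a=1+a+\cdots+a^{r-1}$, with $[0]_a=0$.
\item For integers $1\le a<b$, we put
$$\phi_{a,b}(n)=
\begin{cases}
n^{\log a/\log b}&\text{if }a\ge2,\\
\log n&\text{if }a=1.
\end{cases}$$
\item $\mathbf P$ and $\mathbf E$ denote the probability and the expectation
for a uniformly distributed word
$\omega=(\omega_0,\ldots,\omega_{n-1})\in\{0,\ldots,b-1\}^n$.
\end{itemize}
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Degree sequences and their exponents}\label{sec2}

This section contains the definitions, the standard facts that we need, and
the statement of the problem.

\begin{defn}\label{def_deg}
Let $f$ be a dominant rational self-map of a smooth projective variety $X$ of
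dimension $N$, and $H$ an ample divisor on $X$. Let $\Gamma$ be a resolution of
the graph of $f$, with the projections $p,q:\Gamma\to X$ to the source and the
target. For $0\le k\le N$, the \textit{$k$-th degree} of $f$ is the positive
integer
$$\deg_k(f)=((q^*H)^k\cdot(p^*H)^{N-k}).$$
We put $\deg_k(f)=0$ for other $k$.
On $\mathbb P^N$ we always take $H$ to be a hyperplane.
The \textit{$k$-th dynamical degree} and the \textit{$k$-th exponent} of $f$ are
\begin{align*}
\lambda_k(f)&=\lim_{n\to\infty}\deg_k(f^n)^{1/n},\\
\ell_k(f)&=\inf\Bigl\{\ell\ge0\Bigm|
\sup_{n\ge1}\frac{\deg_k(f^n)}{n^\ell\lambda_k(f)^n}<\infty\Bigr\}.
\end{align*}
The limit exists by \cite{DiSi}; see also \cite{Tru} and \cite{Dan}.
\end{defn}

\begin{prop}\label{prop_basic}
Let $f$ and $g$ be dominant rational self-maps of smooth projective varieties
$X$ and $X'$, and put $N=\dim X$.
\begin{itemize}
\item[(i)] Up to $\asymp$, the sequence $\deg_k(f^n)$ does not depend on $H$
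and is invariant under birational conjugation.
\item[(ii)] $\deg_{k+1}(f)\le\deg_k(f)\deg_1(f)$ for $k\ge0$.
\item[(iii)] If $f$ is birational, then $\deg_k(f^{-1})=\deg_{N-k}(f)$.
\item[(iv)] $\deg_k((f\times g)^n)\asymp\sum_i\deg_i(f^n)\deg_{k-i}(g^n)$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), see \cite[Theorem 1]{Dan}.
By the Khovanskii--Teissier inequalities (cf.~\cite[\S1.6]{Laz}), the ratio
$\deg_{k+1}(f)/\deg_k(f)$ is non-increasing in $k$. This gives (ii), since
$\deg_0(f)\ge1$. Exchanging $p$ and $q$ gives (iii).
For (iv), use the sum of the pull-backs of ample divisors on $X$ and $X'$, and
expand the intersection number on the product of the two graphs.
\end{proof}

The following is the integrality part of Silverman's conjecture.

\begin{conj}[{\cite[Conjecture 2]{Sil}}]\label{conj_Sil}
For every dominant rational self-map $f$ of $\mathbb P^N$, the exponent
$\ell_1(f)$ is finite and is an integer.
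\end{conj}

Finiteness is now known for all $k$.

\begin{thm}[{\cite[Theorems 1.1 and 1.5]{Hu}}]\label{thm_Hu}
In the setting of Definition \ref{def_deg}, we have
$\deg_k(f^n)=O(n^{2k(N-k)}\lambda_k(f)^n)$.
If $1\le k\le N-1$ and $\lambda_k(f)^2>\lambda_{k-1}(f)\lambda_{k+1}(f)$, then
$\deg_k(f^n)/\lambda_k(f)^n$ converges to a positive number.
\end{thm}

\begin{rem}\label{rem_known}
(i) For $k=1$, the second assertion of Theorem \ref{thm_Hu} was proved earlier
by Boucksom--Favre--Jonsson \cite{BFJ} for surfaces and by Dang--Favre
\cite{DaFa} in any dimension.

(ii) The exponents are known to be integers for birational maps of surfaces
\cite{DiFa}, for polynomial maps of the plane \cite{FaJo}, and, for all $k$,
for monomial maps (\cite{Lin}, \cite{FaWu}).
For morphisms they are integers by linear algebra, and Hu--Jiang \cite{HuJi}
found the sharp bounds for them.

(iii) Degree sequences need not satisfy a linear recurrence \cite{HaPr}, and
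dynamical degrees can be transcendental \cite{BDJ}. These examples are covered
by (ii) and (i) respectively, so their exponents are integers.
\end{rem}

Since $\ell_0(f)=\ell_N(f)=0$, what remains is the following.

\begin{prob}\label{prob}
Let $1\le k\le N-1$. Is $\ell_k(f)$ an integer for every dominant rational
self-map $f$ of $\mathbb P^N$? Is this so at least for polynomial maps, or for
birational maps?
\end{prob}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The second degree as a sum of heights}\label{sec3}

In this section, we compare the second degree of a map with the heights of
finitely many points over $K=\mathbb C(s)$.

\begin{defn}\label{def_height}
A point $R\in\mathbb P^N(\overline K)$ is given by a morphism
$\gamma:C\to\mathbb P^N$, where $C$ is a smooth projective curve whose function
field is a finite extension of $K$. The \textit{height} of $R$ is
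$$h(R)=\frac{\deg\gamma^*\mathcal O(1)}{[\mathbb C(C):K]}.$$
If $R=(z_1,\ldots,z_N)\in\mathbb A^N(\overline K)$, then
\begin{equation}\label{eq_local}
h(R)=\frac1{[\mathbb C(C):K]}\sum_{w\in C}
\max\{0,-\ord_wz_1,\ldots,-\ord_wz_N\}.
\end{equation}
For the agreement of these two descriptions, see \cite[B.10]{HiSi} or
\cite[\S2]{MSS}.
\end{defn}

Write the coordinates of $\mathbb A^N$ as $(x,u)=(x,u_1,\ldots,u_{N-1})$, where
$N\ge3$.

\begin{thm}\label{thm_height}
Let $g$ be a dominant rational self-map of $\mathbb P^N$. Assume that
$G=x\circ g$ is a polynomial of total degree $e$ in which the monomial $x^e$
occurs. Then there are $c\in\mathbb R_{>0}$ and
$\alpha,\beta\in\mathbb R_{>0}^{N-1}$ with the following properties.
The set
$$\Sigma=\{(x,\alpha s+\beta)\in\mathbb A^N(\overline K)\mid
G(x,\alpha s+\beta)=c\}$$
has exactly $e$ elements, $g$ is defined at each of them, and the number
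$D=\sum_{P\in\Sigma}h(g(P))$ satisfies
$$D\le\deg_2(g)\le\frac{2\deg_1(g)}{e}\,D.$$
\end{thm}

The upper bound rests on a well-known consequence of the Hodge index theorem.

\begin{lem}[cf.~{\cite[Proposition 1.15]{BFJ}}]\label{lem_hodge}
Let $A,B,H$ be nef divisors on a smooth projective surface with $(A^2)>0$. Then
$(A^2)(B\cdot H)\le2(A\cdot B)(A\cdot H)$.
\end{lem}

\begin{proof}
Write $B=\mu A+B'$ and $H=\nu A+H'$ with $(A\cdot B')=(A\cdot H')=0$. Then
$\mu,\nu\ge0$, $-(B'^2)\le\mu^2(A^2)$ and $-(H'^2)\le\nu^2(A^2)$.
The intersection form is negative semi-definite on $A^\perp$, so
$(B'\cdot H')\le\mu\nu(A^2)$ by the Cauchy--Schwarz inequality.
Hence $(B\cdot H)\le2\mu\nu(A^2)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_height}]
Take a birational morphism $\pi:Y\to\mathbb P^N$ from a smooth projective
variety such that $\tilde g=g\circ\pi:Y\to\mathbb P^N$ and
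$\varphi=G\circ\pi:Y\to\mathbb P^1$ are morphisms. Consider the nef classes
$$A=\tilde g^*\mathcal O(1),\qquad B=\varphi^*\mathcal O(1),\qquad
H=\pi^*\mathcal O(1).$$
Let $U\subset\mathbb A^N$ be a dense open subset over which $\pi$ is an
isomorphism, and put $E=Y\setminus\pi^{-1}(U)$. The map $g$ is defined on $U$.

For all but finitely many $c\in\mathbb C$, the fiber $F=\varphi^{-1}(c)$ is
smooth and has no component in $E$, and the hypersurface $\{G=c\}$ is reduced
and all of its components meet $U$. Fix such a $c>0$. Then $\pi$ maps $F$
birationally onto the closure $V\subset\mathbb P^N$ of $\{G=c\}$. Therefore
$$(B\cdot H^{N-1})=e,\qquad(A\cdot H^{N-1})=\deg_1(g),\qquad
(A^2\cdot H^{N-2})=\deg_2(g).$$
The polar divisor of $x\circ\tilde g$ is at most the pull-back by $\tilde g$ of
the hyperplane at infinity, so $A-B$ is effective. This gives the first
inequality in
\begin{equation}\label{eq_AB}
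(A\cdot B\cdot H^{N-2})\le\deg_2(g)\le
\frac{2\deg_1(g)}{e}(A\cdot B\cdot H^{N-2}).
\end{equation}
The second is Lemma \ref{lem_hodge} on the inverse image under $\pi$ of a
general plane.

It remains to compute $(A\cdot B\cdot H^{N-2})$.
Since $x^e$ occurs in $G$, the hypersurface $V$ does not contain the point at
infinity of the $x$-axis. So the projection $(x,u)\mapsto u$ extends to a finite
morphism $V\to\mathbb P^{N-1}$ of degree $e$. Let $\psi:F\to\mathbb P^{N-1}$ be
its composition with $\pi$. It is generically finite on every component of $F$,
and $\psi^*\mathcal O(1)=H|_F$.

Let $L\subset\mathbb P^{N-1}$ be a general line. Since $\mathbb R_{>0}$ is
Zariski dense in $\mathbb C$, we may assume that $L$ is parametrized by
$u=\alpha s+\beta$ with $\alpha,\beta\in\mathbb R_{>0}^{N-1}$.
By Bertini's theorem, $C=\psi^{-1}(L)$ is a smooth, possibly disconnected curve
of class $B\cdot H^{N-2}$. The set over which $\psi$ has fibers of positive
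dimension has codimension at least two, so $L$ misses it and $C\to L$ is finite.
Moreover, $L$ is contained neither in $\psi(F\cap E)$ nor in the zero set of the
discriminant of $G-c$ with respect to $x$. Hence $\Sigma$ consists of $e$ points
of $U(\overline K)$, and $\pi$ identifies the geometric generic fiber of
$C\to L$ with $\Sigma$.
A component $C'$ of $C$ accounts for $[\mathbb C(C'):K]$ conjugate points
$P\in\Sigma$, and each of them satisfies
$h(g(P))=(A\cdot C')/[\mathbb C(C'):K]$. Summing over the components, we get
$(A\cdot B\cdot H^{N-2})=D$. Now the theorem follows from \eqref{eq_AB}.
\end{proof}

Put $\Lambda=\mathbb C((1/s))$, and embed $\overline K$ in an algebraic closure
of $\Lambda$. For
$$z=c_ds^d+c_{d-1}s^{d-1}+\cdots\in\Lambda\qquad(c_d\ne0),$$
we put $\delta(z)=d$, and we say that $z$ is \textit{positive} if
$c_d\in\mathbb R_{>0}$. We also put $\delta(0)=-\infty$.
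Sums, products and inverses of positive elements are
positive, and $\delta(z+z')=\max\{\delta(z),\delta(z')\}$ for positive $z,z'$.

\begin{lem}\label{lem_infty}
In Theorem \ref{thm_height}, assume that $\Sigma\subset\mathbb A^N(\Lambda)$.
Assume also that, for every $P\in\Sigma$, the point $g(P)$ lies in
$\mathbb A^N$ and its coordinates $g_1(P),\ldots,g_N(P)$ are integral over
$\mathbb C[s]$. Then
$$D=\sum_{P\in\Sigma}\max\{0,\delta(g_1(P)),\ldots,\delta(g_N(P))\}.$$
\end{lem}

\begin{proof}
Apply \eqref{eq_local} to $g(P)$ over the field $K(P)$. By integrality, only
the places over $s=\infty$ contribute. All the conjugates of $P$ are defined
over $\Lambda$, so $s=\infty$ splits completely in $K(P)$. The valuations over
it are the pull-backs of $-\delta$ by the $[K(P):K]$ embeddings
$K(P)\to\Lambda$. Summing over the conjugacy classes in $\Sigma$ gives the
formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

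\section{Solutions of a recurrence}\label{sec4}

Fix integers $1\le a<b$ and $\epsilon\in\{0,1\}$, and put
$$Q(t,x)=\prod_{j=1}^{b-1}(jt-x).$$
In all our examples, one coordinate evolves by the recurrence
\begin{equation}\label{eq_rec}
x_{i+1}=x_i\bigl(Q(t_i,x_i)+\epsilon x_{i-1}\bigr)\qquad(i\ge0).
\end{equation}
The term $\epsilon x_{i-1}$ serves to make the maps birational.
In this section, we describe the solutions of \eqref{eq_rec} with a prescribed
final value. We first check the hypothesis of Theorem \ref{thm_height}.

\begin{lem}\label{lem_monic}
Let $x_{-1}$ and $t_0,t_1,\ldots$ be polynomials in some variables $u$ with
$\deg x_{-1}\le1$ and $\deg t_i\le a^i$. Put $x_0=x$ and define
$x_n\in\mathbb C[x,u]$ by \eqref{eq_rec}. Then $x_n$ has total degree $b^n$,
and its leading term as a polynomial in $x$ is $\pm x^{b^n}$.
\end{lem}

\begin{proof}
Assume the assertion for $x_0,\ldots,x_i$. The polynomials $t_i$ and $x_{i-1}$
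have total degree at most $b^i$, and degree in $x$ less than $b^i$. So the second
factor in \eqref{eq_rec} has total degree at most $(b-1)b^i$ and leading term
$\pm x^{(b-1)b^i}$.
\end{proof}

For a word $\omega\in\{0,\ldots,b-1\}^n$ and $0\le i<n$, let $r_i$ be the length
of the run of zeros starting at the position $i$. That is, $r_i$ is the largest
$r\in\{0,\ldots,n-i\}$ such that $\omega_i=\cdots=\omega_{i+r-1}=0$.

\begin{prop}\label{prop_code}
Let $x_{-1},t_0,\ldots,t_{n-1}\in\mathbb C[s]$ be positive, with
$\deg x_{-1}=1$ and $\deg t_i=a^i$, and let $c\in\mathbb R_{>0}$.
Then the equations \eqref{eq_rec} for $0\le i<n$, with $x_n=c$, have exactly
$b^n$ solutions $(x_0,\ldots,x_{n-1})\in\overline K^n$.
They lie in $\Lambda^n$, and they can be labelled by the words
$\omega\in\{0,\ldots,b-1\}^n$ so that the following hold for $0\le i<n$.
\begin{itemize}
\item[(i)] $x_i$ is positive, and both $x_i$ and $1/x_i$ are integral over
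$\mathbb C[s]$.
\item[(ii)] $\delta(x_i)=a^i$ if $\omega_i\ne0$, and
$\delta(x_i)=\delta(x_{i+1})-(b-1)a^i$ if $\omega_i=0$.
\item[(iii)] $[r_i]_a-1\le-\delta(x_i)/a^i\le b\,[r_i]_a$.
\end{itemize}
\end{prop}

When $\epsilon=0$, the element $x_{-1}$ plays no role, and we may take
$x_{-1}=s$.

\begin{proof}
Put $\tau_{-1}=x_{-1}$, $\tau_i=t_i$ for $0\le i<n$, and $\tau_n=c$.
Substitute $x_i=\tau_i\xi_i$, so that $\xi_{-1}=\xi_n=1$. The equations become
\begin{equation}\label{eq_scaled}
\xi_i\bigl(Q(1,\xi_i)+\rho_i\xi_{i-1}\bigr)=\sigma_i\xi_{i+1},\qquad
\rho_i=\frac{\epsilon\tau_{i-1}}{\tau_i^{b-1}},\quad
\sigma_i=\frac{\tau_{i+1}}{\tau_i^b}.
\end{equation}
We have $\delta(\sigma_i)\le(a-b)a^i<0$ and $\delta(\rho_i)\le(2-b)a^i\le0$.
So \eqref{eq_scaled} is a system over $\mathbb C[[1/s]]$. The constant term
$\bar\rho_i$ of $\rho_i$ is a non-negative real number, and it vanishes if
$b\ge3$. Modulo $1/s$, the system is
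$$\bar\xi_i\bigl(Q(1,\bar\xi_i)+\bar\rho_i\bar\xi_{i-1}\bigr)=0
\qquad(0\le i<n).$$
We solve it for $i=0,1,\ldots$ in turn. If $\bar\xi_{i-1}\ge0$, then the $i$-th
equation has $b$ simple non-negative roots. They are $0,1,\ldots,b-1$ if
$b\ge3$, and $0$ and $1+\bar\rho_i\bar\xi_{i-1}$ if $b=2$.
Number them from $0$ to $b-1$ in increasing order, and let $\omega_i$ be the
number of the chosen root. This gives one solution modulo $1/s$ for each word
$\omega$, with $\bar\xi_i=0$ if and only if $\omega_i=0$.

At each of these solutions, the Jacobian matrix is triangular with non-zero
diagonal. By Hensel's lemma, they lift to $b^n$ distinct solutions of
\eqref{eq_scaled} in $\mathbb C[[1/s]]^n$.
On the other hand, a solution is determined by $x_0$, and $x_0$ is a root of a
monic polynomial of degree $b^n$ over $\mathbb C[s]$ by Lemma \ref{lem_monic}.
So we have found all the solutions, and every $x_i$ lies in the ring
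$\mathbb C[s,x_0]$, which is integral over $\mathbb C[s]$.
By \eqref{eq_rec}, $x_i$ divides $x_n=c$ in this ring. So $1/x_i$ is also
integral.

If $\omega_i\ne0$, then $\bar\xi_i>0$, so $x_i$ is positive and
$\delta(x_i)=a^i$. If $\omega_i=0$, then
$$x_{i+1}/x_i=t_i^{b-1}\bigl(Q(1,\xi_i)+\rho_i\xi_{i-1}\bigr),$$
and the last factor has the constant term $(b-1)!+\bar\rho_i\bar\xi_{i-1}>0$.
This proves (ii), and the positivity in (i) follows by descending induction on
$i$.

Finally, we use (ii) along the run of zeros starting at $i$, together with the
identity $a^r=1+(a-1)[r]_a$. We obtain
$$-\frac{\delta(x_i)}{a^i}=
\begin{cases}
(b-a)[r_i]_a-1&\text{if }i+r_i<n,\\
(b-1)[r_i]_a&\text{if }i+r_i=n.
\end{cases}$$
This implies (iii).
\end{proof}

\begin{rem}
For $a=1$ and $\epsilon=0$, the labelling above is the classical coding of
backward orbits near a non-archimedean Cantor Julia set (cf.~\cite{Ben}).
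DeMarco--Ghioca \cite{DeGh} used such codings to produce irrational local
canonical heights. Skew products with a linear fiber coordinate, like those of
the next section, were used by Matsuzawa--Sano \cite{MaSa} to produce periodic
points of unbounded height.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quadratic polynomial maps}\label{sec5}

In this section, we take $a=1$ and $b=2$, so that $Q(t,x)=t-x$.

\begin{thm}\label{thm_sqrt}
Let $f$ be one of the polynomial maps
\begin{align*}
(t,x,y)&\longmapsto(t,\ x(t-x),\ xy),\\
(t,z,x,y)&\longmapsto(t,\ x,\ x(t-x+z),\ xy).
\end{align*}
Then $\deg_1(f^n)=2^n$ and $\deg_2(f^n)\asymp\sqrt n\,2^n$.
In particular, $\ell_2(f)=1/2$.
\end{thm}

The first map is dominant because it is triangular. The second is birational,
since its first two coordinates give $t$ and $x$, and then the last two give $z$
and $y$. For the proof we need an estimate for a martingale.

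\begin{lem}\label{lem_mart}
For $\omega\in\{0,1\}^n$, define integers $d_n,d_{n-1},\ldots,d_0$ by
$$d_n=0,\qquad d_i=
\begin{cases}
1&\text{if }\omega_i=1,\\
d_{i+1}-1&\text{if }\omega_i=0,
\end{cases}$$
and put $S_n=d_0+\cdots+d_{n-1}$. Then $\mathbf E\max\{0,S_n\}\asymp\sqrt n$.
\end{lem}

\begin{proof}
We regard $S_i$ as a function of the first $i$ letters of $\omega$, with $S_0=0$.
Put $\eta_i=2\omega_i-1\in\{\pm1\}$. Let $T_i$ be the number of consecutive zeros
at the end of $(\omega_0,\ldots,\omega_{i-1})$, and put $W_i=1+T_i$.
When the letter $\omega_i$ is appended to this word, the value $d_i=0$ is
replaced by $\eta_i$. This adds $\eta_i$ to each of the $T_i$ values $d_l$ in the
final run of zeros, and leaves the other values unchanged. So
$$S_{i+1}=S_i+\eta_iW_i.$$
Here $\eta_i$ is a uniformly distributed sign which is independent of
$(S_i,W_i)$. Hence $\mathbf ES_n=0$ and
$\mathbf ES_n^2=\sum_{i<n}\mathbf EW_i^2\ge n$.

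Since $\mathbf P(T_i\ge r)\le2^{-r}$, there is an absolute constant $M>0$ with
$\mathbf EW_i^4\le M^2$. By the Cauchy--Schwarz inequality,
$$\mathbf ES_{i+1}^4=\mathbf ES_i^4+6\,\mathbf E(S_i^2W_i^2)+\mathbf EW_i^4
\le\bigl((\mathbf ES_i^4)^{1/2}+3M\bigr)^2.$$
So $\mathbf ES_n^4\le(3Mn)^2$. H\"older's inequality now gives
$$\frac{\sqrt n}{3M}\le
\frac{(\mathbf ES_n^2)^{3/2}}{(\mathbf ES_n^4)^{1/2}}
\le\mathbf E|S_n|\le(\mathbf ES_n^4)^{1/4}\le\sqrt{3Mn}.$$
Since $\mathbf ES_n=0$, we have
$\mathbf E\max\{0,S_n\}=\frac12\mathbf E|S_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sqrt}]
Put $x_i=x\circ f^i$ and $y_i=y\circ f^i$. Then \eqref{eq_rec} holds with
$t_i=t$. We have $\epsilon=0$ for the first map, and $\epsilon=1$ and $x_{-1}=z$
for the second. Moreover
$$y_n=y\,x_0x_1\cdots x_{n-1}.$$
By Lemma \ref{lem_monic}, $\deg_1(f^n)=2^n$, and Theorem \ref{thm_height}
applies to $g=f^n$ with $e=2^n$. Let $\Sigma_n$ and $D_n$ be the resulting set
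and sum of heights. Then $D_n\le\deg_2(f^n)\le2D_n$.

At a point of $\Sigma_n$, each coordinate other than $x$ is a positive
polynomial of degree one in $s$. So Proposition \ref{prop_code} shows that
$\Sigma_n$ is labelled by $\{0,1\}^n$ and satisfies the assumptions of
Lemma \ref{lem_infty}. At the point labelled by $\omega$, we have
$\delta(x_i)=d_i\le1$ in the notation of Lemma \ref{lem_mart}. Also
$\delta(t)=1$ and $\delta(y_n)=1+S_n$. Therefore
$$D_n=\sum_\omega\max\{1,1+S_n\}
=2^n\bigl(1+\mathbf E\max\{0,S_n\}\bigr)\asymp\sqrt n\,2^n.\qedhere$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of other exponents}\label{sec6}

In this section, we replace the sum $S_n$ by a maximum.
Fix integers $m\ge0$ and $1\le a<b$, and $\epsilon\in\{0,1\}$.
If $\epsilon=1$, we assume that $a\ge2$. Consider the system
\begin{equation}\label{eq_system}
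\begin{aligned}
t_{i+1}&=t_i^a+\epsilon t_{i-1},\\
x_{i+1}&=x_i\bigl(Q(t_i,x_i)+\epsilon x_{i-1}\bigr),\\
y_{0,i+1}&=y_{0,i}^a+x_i^{-1}+\epsilon y_{0,i-1},\\
y_{j,i+1}&=y_{j,i}^a\,y_{j-1,i}+\epsilon y_{j,i-1}\qquad(1\le j\le m)
\end{aligned}
\end{equation}
for the vectors $v_i=(t_i,x_i,y_{0,i},\ldots,y_{m,i})$.
If $\epsilon=0$, let $f$ be the self-map $v_i\mapsto v_{i+1}$ of
$\mathbb A^{m+3}$. It is triangular and dominant.
If $\epsilon=1$, let $f$ be the self-map $(v_{i-1},v_i)\mapsto(v_i,v_{i+1})$ of
$\mathbb A^{2m+6}$. It is birational, since \eqref{eq_system} can be solved
rationally for $v_{i-1}$.

\begin{thm}\label{thm_run}
The map $f$ satisfies $\deg_1(f^n)=O(b^n)$ and
$$\deg_2(f^n)\asymp n^m\phi_{a,b}(n)\,(ab)^n.$$
In particular, $\ell_2(f)=m+\log a/\log b$.
\end{thm}

For $p\le n$, let $L_p$ be the length of the longest run of zeros in
$(\omega_0,\ldots,\omega_{p-1})$. It is classical that $L_n$ is typically close
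to $\log_bn$ (cf.~\cite{ErRe}). We need this in the following form.

\begin{lem}\label{lem_run}
$\mathbf E[L_n]_a\asymp\phi_{a,b}(n)$.
\end{lem}

\begin{proof}
Put $q=\lfloor\log_bn\rfloor$, so that $[q]_a\asymp\phi_{a,b}(n)$.
We may assume that $1\le q\le n/2$.
Since $\mathbf P(L_n\ge r)\le nb^{-r}\le b^{q+1-r}$ and $a<b$, we have
$$\mathbf E[L_n]_a=\sum_{r\ge1}a^{r-1}\mathbf P(L_n\ge r)
\le[q]_a+a^q\sum_{l\ge0}(a/b)^l=O([q]_a).$$

For the lower bound, let $Z$ be the number of indices $0\le i<n-q$ such that
$$\omega_i\ne0\quad\text{and}\quad\omega_{i+1}=\cdots=\omega_{i+q}=0.$$
Its expectation is $\mu=(n-q)(b-1)b^{-q-1}\ge1/4$.
The events attached to two distinct indices are disjoint if the indices differ
by at most $q$, and independent otherwise. So $\mathbf EZ^2\le\mu+\mu^2$, and
the Cauchy--Schwarz inequality gives
$$\mathbf P(L_n\ge q)\ge\mathbf P(Z>0)\ge\frac{\mu^2}{\mu+\mu^2}\ge\frac15.$$
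Hence $\mathbf E[L_n]_a\ge[q]_a/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_run}]
First regard the entries of $v_i$ as rational functions of the initial
coordinates, and put $x=x_0$. Then $t_i$ is a polynomial of degree $a^i$ which
does not involve $x$, so Lemma \ref{lem_monic} applies to $x_i$.
The degree of a rational function, that is, the larger of the degrees of its
numerator and denominator in lowest terms, is subadditive for sums and for
products. By induction on $j$, we thus have
$$\deg y_{j,i+1}\le a\deg y_{j,i}+\deg y_{j,i-1}+O(b^i),$$
and this implies $\deg y_{j,i}=O(b^i)$ because $ab+1<b^2$.
So $\deg_1(f^n)=O(b^n)$.
Apply Theorem \ref{thm_height} to $g=f^n$ with $e=b^n$, and let $\Sigma_n$ and
$D_n$ be the resulting set and sum of heights. Then $\deg_2(f^n)\asymp D_n$.

Now evaluate all the functions at a point of $\Sigma_n$. Each initial coordinate
other than $x_0$ becomes a positive polynomial of degree one in $s$, and $t_i$
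becomes a positive polynomial of degree $a^i$. By Proposition \ref{prop_code},
the points of $\Sigma_n$ are defined over $\Lambda$ and labelled by the words
$\omega\in\{0,\ldots,b-1\}^n$. By part (i) of that proposition and
\eqref{eq_system}, all $y_{j,i}$ with $i\le n$ are positive and integral over
$\mathbb C[s]$.

By positivity, no leading terms cancel in the last two lines of
\eqref{eq_system}. It follows by induction that $\delta(y_{j,i})\ge1$ and that
$\delta(y_{j,i})$ is non-decreasing in $i$. So the terms $\epsilon y_{j,i-1}$
do not affect $\delta$. The numbers $e_{j,i}=\delta(y_{j,i})/a^i$ therefore
satisfy $e_{j,0}=1$ and
\begin{equation}\label{eq_e}
e_{0,i+1}=\max\Bigl\{e_{0,i},\,-\frac{\delta(x_i)}{a^{i+1}}\Bigr\},\qquad
e_{j,i+1}=e_{j,i}+\frac{e_{j-1,i}}a\quad(j\ge1).
\end{equation}
In particular, $e_{j,i}\ge1$, and $e_{j,i}$ is non-decreasing in $i$.
Since $\delta(t_i)\le a^n$ and $\delta(x_i)\le a^n$ for $i\le n$,
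Lemma \ref{lem_infty} gives
\begin{equation}\label{eq_D}
D_n=(ab)^n\,\mathbf E\max_{0\le j\le m}e_{j,n}.
\end{equation}

For $1\le p\le n$, we have $L_p\le\max_{i<p}r_i\le L_n$. So \eqref{eq_e} and
Proposition \ref{prop_code} (iii) give
\begin{equation}\label{eq_e0}
\frac{[L_p]_a-1}{a}\le e_{0,p}\le1+b\,[L_n]_a.
\end{equation}
By \eqref{eq_e} and monotonicity, $e_{j,n}\le(n+1)e_{j-1,n}$ for $j\ge1$. Hence
$$\max_je_{j,n}\le(n+1)^m(1+b\,[L_n]_a).$$
In the other direction, put $p=\lfloor n/2\rfloor$. By \eqref{eq_e} and
Pascal's rule, induction on $l$ shows that
$e_{j,p+l}\ge a^{-j}\binom lj e_{0,p}$ for $0\le l\le n-p$ and all $j$.
Combined with \eqref{eq_e0}, this gives
$$e_{m,n}\ge a^{-m-1}\binom{n-p}{m}\bigl([L_p]_a-1\bigr).$$
Take the expectations of these two bounds and use Lemma \ref{lem_run}.
Since $\phi_{a,b}(p)\asymp\phi_{a,b}(n)\to\infty$, we obtain
$\mathbf E\max_je_{j,n}\asymp n^m\phi_{a,b}(n)$.
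The theorem follows from \eqref{eq_D}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Degrees of higher codimension}\label{sec7}

We can now answer Problem \ref{prob} for $k\ge2$.

\begin{thm}\label{thm_main}
Let $2\le k\le N-1$. Let $m\ge0$ and $1\le a<b$ be integers.
\begin{itemize}
\item[(i)] If $m\le N-k-1$, there is a dominant rational self-map $f$ of
$\mathbb P^N$ with
$$\deg_k(f^n)\asymp n^m\phi_{a,b}(n)\,\lambda_k(f)^n.$$
\item[(ii)] There is a dominant quadratic polynomial self-map $f$ of
$\mathbb A^N$ with $\deg_k(f^n)\asymp\sqrt n\,\lambda_k(f)^n$.
\item[(iii)] If $k\le N-2$, there is a birational self-map $f$ of $\mathbb P^N$
with $\deg_k(f^n)\asymp\sqrt n\,\lambda_k(f)^n$.
\item[(iv)] If $k\le N-2$, $|N-2k|\ge2m+2$ and $a\ge2$, there is a birational
self-map $f$ of $\mathbb P^N$ with
$\deg_k(f^n)\asymp n^{m+\log a/\log b}\,\lambda_k(f)^n$.
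\end{itemize}
In each case, $f$ is defined over $\mathbb Q$ and $\lambda_k(f)$ is an integer.
\end{thm}

The next lemma passes from the second degree to the $k$-th degree.

\begin{lem}\label{lem_product}
Let $b\ge2$ and $k\ge2$ be integers. Let $f_0$ be a dominant rational self-map
of an affine space with $\deg_1(f_0^n)=O(b^n)$ and $b^n=O(\deg_2(f_0^n))$.
Let $\theta$ be either the power map $z\mapsto z^b$ of $\mathbb A^1$ or the
H\'enon map $(z',z)\mapsto(z,z^b+z')$ of $\mathbb A^2$.
Let $g$ be the product of $k-2$ copies of $\theta$ and the identity map of an
affine space of any dimension. Then
$$\deg_k((f_0\times g)^n)\asymp b^{(k-2)n}\deg_2(f_0^n).$$
\end{lem}

\begin{proof}
We have $\deg_1(\theta^n)=b^n$ and $\deg_j(\theta^n)\le1$ for $j\ne1$.
By Proposition \ref{prop_basic} (i) and (iv), it follows that
$$\deg_j(g^n)=O(b^{n\min\{j,k-2\}}),\qquad\deg_{k-2}(g^n)\asymp b^{(k-2)n}.$$
Apply Proposition \ref{prop_basic} (iv) to $f_0\times g$. The term with $i=2$
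has the asserted size. For $i<2$ we have $\deg_i(f_0^n)=O(\deg_2(f_0^n))$ by
assumption. For $i>2$ we have
$\deg_i(f_0^n)=O(b^{(i-2)n}\deg_2(f_0^n))$ by Proposition \ref{prop_basic} (ii),
and $\deg_{k-i}(g^n)=O(b^{(k-i)n})$.
So every term is $O(b^{(k-2)n}\deg_2(f_0^n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
In each case we apply Lemma \ref{lem_product}, and use the identity factor to
raise the dimension to $N$.

For (i), take the map of Theorem \ref{thm_run} with $\epsilon=0$ and the power
map. This requires $(m+3)+(k-2)\le N$, which is the assumption.
For (ii), take the first map of Theorem \ref{thm_sqrt} and the power map with
$b=2$. This requires $k+1\le N$.

In (iii) and (iv), the assumptions are symmetric under $k\mapsto N-k$.
So we may assume that $2k\le N$, by Proposition \ref{prop_basic} (iii).
For (iii), take the second map of Theorem \ref{thm_sqrt} and the H\'enon map with
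$b=2$. This requires $4+2(k-2)\le N$.
For (iv), take the map of Theorem \ref{thm_run} with $\epsilon=1$ and the H\'enon
map. This requires $(2m+6)+2(k-2)\le N$, that is, $N-2k\ge2m+2$.
\end{proof}

Two consequences follow.

\begin{cor}\label{cor_dense}
Let $2\le k\le N-1$. The set of exponents $\ell_k(f)$ of dominant rational
self-maps of $\mathbb P^N$ over $\mathbb Q$ contains every rational number in
$[0,N-k)$. It also contains a set of transcendental numbers which is dense in
$[0,N-k]$.
\end{cor}

\begin{proof}
By Theorem \ref{thm_main} (i), the set contains $m+\log a/\log b$ whenever
$0\le m\le N-k-1$ and $1\le a<b$. The pairs $(a,b)=(2^p,2^q)$ with $0\le p<q$
give the first assertion. The pairs $(a,b)=(2^p,3^q)$ with $1<2^p<3^q$ give the
second, since $\log2/\log3$ is transcendental by the Gelfond--Schneider theorem.
\end{proof}

\begin{cor}\label{cor_stable}
Let $f$ be as in Theorem \ref{thm_main}, and let $g:X\dashrightarrow X$ be a
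birational conjugate of a positive iterate of $f$ on a smooth projective variety
$X$. Then, for any ample divisor on $X$, the sequence $\deg_k(g^n)$ satisfies no
linear recurrence with constant coefficients. In particular,
$(g^n)^*\ne(g^*)^n$ on $H^{2k}(X,\mathbb R)$ for some $n$.
\end{cor}

\begin{proof}
A positive sequence $A_n$ which satisfies such a recurrence is an exponential
polynomial for large $n$. So
$0<\limsup_{n\to\infty}A_n/(n^l\rho^n)<\infty$ for some integer $l\ge0$ and some
$\rho>0$. By Theorem \ref{thm_main} and Proposition \ref{prop_basic} (i), this
fails for $A_n=\deg_k(g^n)$. The last assertion follows from the
Cayley--Hamilton theorem.
\end{proof}

\begin{rem}
Our construction does not reach Conjecture \ref{conj_Sil}.
The averages in Sections \ref{sec5} and \ref{sec6} are taken over the $b^n$
solutions of $x\circ f^n=c$. The first degree is the height of the image of a
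single point over $\mathbb C(s)$, given by a general line, so there is no
equation to solve and no such average appears.
\end{rem}

\end{document}
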